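\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\a{\mathfrak a}\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}
\def\f{{\bf f}}\def\g{{\bf g}}\def\N{{\rm N}}\def\OF{\mathcal O_F}
\def\A{\mathbb A}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\W{\mathcal W}\def\G{\mathcal G}\def\LL{\mathcal L}
\def\ma{\mathrm a}\def\mn{\mathrm n}\def\rot{\mathrm{rot}}
\def\eps{\varepsilon}\def\half{\tfrac12}

\begin{document}
\title[Determining Hilbert Modular Forms: One Weight and Nearby Weights]{Determining Hilbert Modular Forms by Central Values of Rankin-Selberg Convolutions: One Weight and Nearby Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which weights $k$ are needed for the central values $L(\f\otimes\g,\frac12)$, with $\f$ of level one and weight $k$, to determine a primitive Hilbert cusp form $\g$ of weight $l$. Hamieh and Tanabe use infinitely many. We show that one weight of polynomial size always suffices. If the level is fixed and the components of $l$ are comparable, the weights $k=l+O(1)$ suffice, and in level one a single such weight does. In each case we prove linear independence, for which the last two results are optimal up to the constant. Over $\Q$ and in level one, the matrix of central values has maximal rank whenever $|k-l|\ge4$, and $4$ cannot be replaced by $2$.
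\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Luo and Ramakrishnan \cite{LR} showed that a newform can be recovered from the central values of its quadratic twists. Luo \cite{Luo} replaced the characters by cusp forms of growing level. Ganguly, Hoffstein and Sengupta \cite{GHS} used cusp forms of level one and growing weight; see also Zhang \cite{Zh}. Hamieh and Tanabe \cite{HT} carried the weight aspect over to a totally real field $F$ of degree $n$. They proved that two primitive Hilbert cusp forms $\g,\g'$ coincide if
\begin{equation}\label{equal}
L\left(\f\otimes\g,\half\right)=L\left(\f\otimes\g',\half\right)\quad\text{for all }\f\in\Pi_k(\OF)
\end{equation}
along a sequence of weights $k$ whose components all tend to infinity. Here $\Pi_k(\n)$ is the set of primitive forms of weight $k\in2\mathbb N^n$, level $\n$ and trivial character.

Quantitative results are known over $\Q$ for twists by Maass forms. Munshi and Sengupta \cite{MS} determine a level one Maass form with spectral parameter at most $\Lambda$ from all twists with parameter $O(\Lambda^{3+4\theta+\eps})$, where $\theta$ is an exponent towards the Ramanujan conjecture. Hoffstein, Lee and Nastasescu \cite{HLN} obtained a result of this kind that is uniform in the level and covers holomorphic $\g$.

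We keep the twisting family of \cite{HT}, and use either one weight or boundedly many. Say that a set $\mathcal K$ of weights \emph{separates} a set $\G$ of primitive forms if the functions $\f\mapsto L(\f\otimes\g,\frac12)$, for $\g\in\G$, are linearly independent on $\bigcup_{k\in\mathcal K}\Pi_k(\OF)$. In that case the central values determine $\g\in\G$, even when they are known only up to a common scalar. Inequalities between weights are componentwise, and $\N(k)=\prod_jk_j$.

\begin{thm}\label{T1}
For each $\eps>0$ there is a constant $C=C(F,\eps)$ with the following property. Let $\G$ be a set of primitive forms whose weights are at most $w\in2\mathbb N^n$ and whose levels have norm at most $Q$. Then $\G$ is separated by every single weight $k>w$ with
\[\N(k)\ge C\left(|\G|^6Q^5\N(w)^{9/2}\right)^{1+\eps}.\]
\end{thm}

The case $|\G|=2$ contains the theorem of \cite{HT}. Our main results replace the power of the weight by an additive constant. Call a weight $l$ \emph{$A$-balanced} if $\max_jl_j\le A\min_jl_j$. Parallel weights, and in particular all weights over $\Q$, are $1$-balanced.

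\begin{thm}\label{T2}
For each integral ideal $\n$ and each $A\ge1$ there is a constant $C=C(F,\n,A)$ such that the following hold for every $A$-balanced weight $l$.
\begin{enumerate}
\item The weights $k$ with $\max_j|k_j-l_j|\le C$ separate the set of all primitive forms of weight $l$ and level dividing $\n$.
\item Let $\g,\g'$ be primitive forms of levels dividing $\n$, whose weights have componentwise maximum $l$. If \eqref{equal} holds for these $k$, then $\g=\g'$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
For each $A\ge1$ there is a constant $C=C(F,A)$ with the following property. Suppose that either
\begin{enumerate}
\item $k$ is $A$-balanced, $k>l$ and $\N(k-l)\ge C$; or
\item $F=\Q$ and $k\ge l+4$.
\end{enumerate}
Then the single weight $k$ separates $\Pi_l(\OF)$. Moreover, if $\g\in\Pi_l(\OF)$ and $\g'\in\Pi_{l'}(\OF)$, with $l'\le l$, satisfy \eqref{equal} for this $k$, then $\g=\g'$.
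\end{thm}

Thus, in the theorem of \cite{GHS}, \emph{any one weight $k\ge\max(l,l')+4$ is enough}. By symmetry, the matrix $\left(L(\f\otimes\g,\frac12)\right)$ indexed by $\Pi_k(\Z)\times\Pi_l(\Z)$ has maximal rank whenever $|k-l|\ge4$.

To separate $\G$ one needs at least $|\G|$ forms $\f$. If $12\mid l$, then $|\Pi_{l+2}(\Z)|<|\Pi_l(\Z)|$, so the weight $l+2$ does not separate $\Pi_l(\Z)$. This is the sense in which $4$ cannot be replaced by $2$; we do not determine the rank when $|k-l|\le2$. Similarly, for large $l$, Theorem~\ref{T2} separates $\asymp\N(l)$ forms by means of $O(\N(l))$ twists, which is the least possible order. These optimality statements concern linear independence. Far fewer twists may well suffice to tell two given forms apart. We have not removed the balancing conditions, and we do not claim that the exponents in Theorem~\ref{T1} are sharp.

The proofs start from an exact formula for the twisted first moment. Over $\Q$, formulas of this type are due to Goldfeld and Zhang \cite{GoZ}; see also \cite{Ne,HLN}. We derive ours by holomorphic projection, as in Gross--Zagier \cite{GrZ}. Theorem~\ref{T1} follows by bounding the off-diagonal terms and comparing coefficients as in \cite{MS}.

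When $k$ is close to $l$, that bound exceeds the main term. We then regard the formula as an infinite linear system for the Fourier coefficients of a linear combination of the forms $\g$, and we examine the index $\a$ at which the coefficient divided by $\N(\a)^\sigma$ is largest, with $\sigma$ of the size of the weight. In level one the system is nearly triangular, and this damping makes its diagonal dominant. In higher level the other cusps destroy the triangular shape. There we use a three-term recurrence in $k$ to insert a polynomial into the off-diagonal sum, and so isolate one of its terms.

Section~\ref{S1} fixes notation and locates the largest damped coefficient. Section~\ref{S2} states the moment formula and the estimates for its two parts, and deduces the theorems. Sections~\ref{S3} and \ref{S4} prove the formula and the estimates.

\section{Notations and Preliminaries}\label{S1}

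\subsection{The Base Field}
Let $\mathfrak D_F$ and $d_F$ be the different and the discriminant of $F$. Implied constants may always depend on $F$ and $\eps$. We embed $F$ in $\R^n$ and write $x\gg0$ for total positivity. The divisor function $\tau$ is taken to vanish on non-integral ideals. For $x\in(\R^\times)^n$ put
\[\N(x)=\prod_jx_j,\qquad\langle x\rangle=\prod_j\min(|x_j|,|x_j|^{-1}).\]
The logarithms of the units form a discrete subgroup of $\R^n$. Hence $\sum_{\epsilon\in\OF^\times}\langle\epsilon x\rangle^c\ll_c1$ for $c>0$, uniformly in $x$. So, for a function $\alpha\ge0$ on fractional ideals, $z\in(\R^\times)^n$ and real $s$,
\begin{equation}\label{units}
\sum_{\xi\in F^\times}\alpha(\xi\m)|\N(z\xi)|^{-s}\langle z\xi\rangle^c\ll_c\left(\frac{\N(\m)}{|\N(z)|}\right)^s\sum_\a\frac{\alpha(\a)}{\N(\a)^s}.
\end{equation}

Let $\A$ be the ad\`ele ring of $F$, and $\psi$ the standard character of $\A/F$, with $\psi_\infty(u)=e^{2\pi i\sum u_j}$. For an id\`ele $y=y_\infty y_f$ or a finite id\`ele $y=y_f$, we write $(y)$ for the fractional ideal $y_f\mathfrak D_F$. Thus $|y_f|=d_F/\N((y))$.

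\subsection{Hilbert Modular Forms}
Let $G={\rm PGL}_2$, with upper triangular subgroup $B$. Put $K=G(\widehat{\mathcal O}_F)$, and let $K_0(\n)$ be the usual congruence subgroup. Write $\mn(u)=\left[\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right]$ and $\ma(y)=\left[\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right]$, and let $\rot(\theta)\in{\rm SO}_2(\R)^n$ be the usual rotation. In the coordinates $\mn(u)\ma(y)\kappa\,\rot(\theta)$, with $\kappa\in K$, we use the Haar measure $|y|^{-1}du\,d^\times y\,d\kappa\,d\theta$. The groups $\A/F$, $\widehat{\mathcal O}_F^\times$, $K$ and ${\rm SO}_2(\R)^n$ have volume one, and $d^\times y=dy/|y|$ at the real places.

A cusp form $\phi\in S_l(\n)$ has the expansion $\phi(x)=\sum_{\xi\in F^\times}W_\phi(\ma(\xi)x)$, where $W_\phi(x)=\int_{\A/F}\phi(\mn(u)x)\psi(-u)\,du$. We define its coefficients at all cusps by
\[W_\phi(\ma(y)\kappa)=|y|^{1/2}C_\phi(y_f,\kappa)\,e_l(4\pi y_\infty),\qquad e_l(t)={\bf1}_{t\gg0}\prod_jt_j^{(l_j-1)/2}e^{-t_j/2}.\]
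They satisfy
\begin{equation}\label{equiv}
C_\phi(y_f,\mn(u)\kappa)=\psi(y_fu)C_\phi(y_f,\kappa)\qquad(u\in\widehat{\mathcal O}_F).
\end{equation}
Taking $u\in\n\widehat{\mathcal O}_F$ shows that they vanish unless $(y)\subset\n^{-1}$. For $\a=(y)$ put
\[C_\phi(\a)=C_\phi(y_f,1),\qquad C^*_\phi(\a)=\max_{\kappa\in K}|C_\phi(y_f,\kappa)|.\]
A primitive form $\g$ is normalized by $C_\g(\OF)=1$. Then the $C_\g(\m)$ are its Hecke eigenvalues, and they are real. By Blasius \cite{Bl}, all local components of $\g$ are tempered, so $|C_\g(\m)|\le\tau(\m)$.

\begin{lemma}\label{locate}
Let $0\ne\phi\in S_l(\n)$ and $\sigma\ge1$. Then $C_\phi^*(\a)\N(\a)^{-\sigma}$ attains a maximum. If it does so at $\a_0$, and $\max_jl_j\le A\sigma$, then $\N(\a_0)\ll_{\n,A}\sigma^n$.
\end{lemma}

\begin{proof}
Put $H(u)=ue^{1-u}$ and $S=\sup|\phi|$. There is $c_l>0$ such that, for $y_\infty\gg0$,
\[|W_\phi(\ma(y)\kappa)|=c_l|C_\phi(y_f,\kappa)|\,\N((y))^{-1/2}\prod_jH(4\pi y_j/l_j)^{l_j/2}.\]
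Taking $4\pi y_j=l_j$ gives $c_lC^*_\phi(\a)\N(\a)^{-1/2}\le S$. So the maximum exists, and
\[c_lC^*_\phi(\a)\N(\a)^{-1/2}\le S\min\left(1,\N(\a)/\N(\a_0)\right)^{\sigma-1/2}.\]
By reduction theory, $S$ is attained at a point whose coordinate $y$ satisfies $|y|\ge c_F>0$. For $F=\Q$ we may take $y_f=1$ and $y_\infty\ge\sqrt3/2$. The Fourier expansion at this point gives
\begin{equation}\label{peak}
1\le\sum_{\xi y_\infty\gg0}\min\left(1,\frac{\N((\xi y))}{\N(\a_0)}\right)^{\sigma-1/2}\prod_jH(t_j/l_j)^{l_j/2},\qquad t=4\pi\xi y_\infty.
\end{equation}
Here $\N((\xi y))\le c\N(t)$ with $c=c(F)$. Since $H\le1$ and $t_j^pH(t_j/l_j)^{l_j/2}$ is largest at $t_j=l_j+2p$, we have
\[t_j^{\sigma+3/2}H(t_j/l_j)^{l_j/2}\le(l_j+2\sigma+5)^{\sigma+5/2}\min(t_j,t_j^{-1}).\]
By \eqref{units} with $s=0$,
\[\N(\a_0)^{\sigma-1/2}\ll c^{\sigma+3/2}\left((A+7)\sigma\right)^{n(\sigma+5/2)}\sum_{\a\subset\n^{-1}}\N(\a)^{-2}.\]
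Taking roots proves the lemma.
\end{proof}

\subsection{Rankin-Selberg Convolutions}
Let $\zeta_F^\n$ be the Dedekind zeta function without its Euler factors at $\n$. For $\f\in\Pi_k(\OF)$ and $\g\in\Pi_l(\n)$, the function $L(\f\otimes\g,s)$ is the continuation of
\[\zeta_F^\n(2s)\sum_\m C_\f(\m)C_\g(\m)\N(\m)^{-s}.\]
We write $\zeta_F^\n(1+u)=\gamma_{-1}^\n u^{-1}+\gamma_0^\n+O(u)$ and $\varrho_\n=\prod_{\p\mid\n}(1-\N(\p)^{-1})$.

Let $\g,\g'$ be primitive, with weights at most $w$ and levels of norm at most $Q$. For $X\ge1$ and a fixed smooth $V$ supported in $[1,2]$, we have the standard estimate
\begin{equation}\label{RS}
\sum_\m C_\g(\m)C_{\g'}(\m)V\left(\frac{\N(\m)}X\right)={\bf1}_{\g=\g'}R_\g X\int V+O\left(X^{1/2+\eps}(Q\N(w))^{1+\eps}\right),
\end{equation}
where $R_\g\gg(Q\N(w))^{-\eps}$. Indeed, the Dirichlet series is the Rankin--Selberg $L$-function of $\g\times\g'$ divided by $\zeta_F(2s)$, up to ramified Euler factors that are harmless by temperedness. The analytic conductor is $O(Q^4\N(w)^4)$. One shifts the contour to $\Re(s)=\frac12+\eps$ and uses the convexity bound. The lower bound for the residue is that of Hoffstein and Lockhart \cite{HL}; for totally real fields see \cite[Lemma~3]{BH}. It uses Siegel's theorem for CM forms, so the constant in Theorem~\ref{T1} is ineffective.

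We also recall the relevant Eisenstein series (cf.\ \cite[\S3.7]{Bu}). For $r\in\Z^n$ put $\eta_s(\mn(u)\ma(y)\kappa\,\rot(\theta))=|y|^se^{2ir\cdot\theta}$ and
\[\mathcal E(x,s)=Z(s)\sum_{\gamma\in B(F)\backslash G(F)}\eta_s(\gamma x),\qquad Z(s)=d_F^s\zeta_F(2s)\prod_j\pi^{1/2-s}\frac{\Gamma(|r_j|+s)}{\Gamma(|r_j|+\frac12)}.\]
This series is holomorphic at $s=\frac12$, and its constant term is $Z(s)\eta_s+Z(1-s)\eta_{1-s}$.

Let $I$ be the representation of $G(\A_f)$ unitarily induced from the trivial character of $B(\A_f)$, realized on functions on $K$. Its local components are irreducible, unitary and generic. Normalize its Whittaker model $v\mapsto W_v$ by $W_1(\ma(y_f))=|y_f|^{1/2}\tau((y_f))$. For $x_f\in G(\A_f)$, the Whittaker function of $\mathcal E(\cdot,\frac12)$ at $\ma(y_\infty)x_f$ is
\begin{equation}\label{Eis}
W_1(x_f)\prod_j2|y_j|^{1/2}w_{r_j}(4\pi y_j),\qquad w_r(t)=\frac12\int_\R\left(\frac{v-i}{v+i}\right)^r\frac{e^{-itv/2}\,dv}{\sqrt{1+v^2}}.
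\end{equation}
The function $w_r$ has a logarithmic singularity at $0$ and decays exponentially at $\pm\infty$.

For a function $v$ on $K/K_0(\n)$ and a finite id\`ele $y$, put $v^\vee(\kappa)=v(\kappa^{-1})$, so that $v^\vee\in I$, and define
\[\W(v;y)=|y|^{-1/2}W_{v^\vee}(\ma(y)).\]
Then $\W(1;y)=\tau((y))$. Each function $y\mapsto W_{v^\vee}(\ma(y))$ is bounded, and the $v$ form a finite-dimensional space. Hence
\begin{equation}\label{Wbound}
\W(v;y)\ll_\n\N((y))^{1/2}\max|v|.
\end{equation}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S2}

\subsection{Twisted First Moment}
Throughout, we put componentwise
\[r=\frac{k-l}2,\qquad b=\frac{k+l}2-1.\]
For even integers $k\ge4$ and $l\ge2$, and for $0<x\ne1$, define
\begin{equation}\label{Phi}
\Phi_{k,l}(x)=\frac{x^{(l-1)/2}}{\Gamma(b+\frac12)}\int_0^\infty t^{b-1/2}e^{-(1+x)t/2}w_r((1-x)t)\,dt.
\end{equation}
With vector arguments, $\Phi$ and $\Gamma$ denote products over the components. Let $\omega_\f=\Gamma(k-1)/\langle\f,\f\rangle$.

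\begin{prop}\label{moment}
Let $\g\in\Pi_l(\n)$, let $k_j\ge4$ for all $j$, and let $m$ be a finite id\`ele such that $\m=(m)$ is integral. Then
\[\N(\m)^{1/2}\sum_{\f\in\Pi_k(\OF)}L\left(\f\otimes\g,\half\right)C_\f(\m)\omega_\f=M_{\g,\m}(k)+E_{\g,\m}(k),\]
where $M_{\g,\m}(k)=D_{\g,\m}(k)C_\g(\m)$ and
\begin{align*}
D_{\g,\m}(k)&=2\gamma_0^\n+\gamma_{-1}^\n\Bigl(\log\frac{d_F^2\N(\n)}{(2\pi)^{2n}\N(\m)}+\sum_j\Bigl(\frac{\Gamma'}\Gamma(r_j+\half)+\frac{\Gamma'}\Gamma(b_j+\half)\Bigr)\Bigr),\\
E_{\g,\m}(k)&=\frac{2^n\varrho_\n}{\sqrt{d_F}}\sum_{\xi\in F,\ \xi\gg0,\ \xi\ne1}\W\bigl(C_\g(\xi m,\cdot);(1-\xi)m\bigr)\,\Phi_{k,l}(\xi).
\end{align*}
The series converges absolutely. If $\n=\OF$, the factor $\W$ equals $C_\g(\xi\m)\tau((1-\xi)\m)$.
\end{prop}

\begin{lemma}\label{main}
In the notation of Proposition~\ref{moment}:
\begin{enumerate}
\item Replacing $k_j$ by $k_j+2$ increases $D_{\g,\m}(k)$ by $4\gamma_{-1}^\n k_j/(k_j^2-(l_j-1)^2)$.
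\item If $k>l$, replacing $l_j$ by $l_j-2$ increases it by at least $4\gamma_{-1}^\n(l_j-2)/k_j^2$.
\item If $k>l$, then $D_{\g,\m}(k)\ll\log(\N(k)\N(\m\n))$ and
\[D_{\g,\m}(k)\ge\gamma_{-1}^\n\left(\log\frac{\N(r)\N(k)}{\N(\m)}-O(1)\right).\]
\item If $k>l$, then $E_{\g,\m}(k)\ll\N(\m)^{1+\eps}\N(\n)^{1/2+\eps}\N(l)^{1/4}\N(k)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{kernel}
The one-variable kernel has the following properties.
\begin{enumerate}
\item For $r\ge0$ put $J(\delta)=\int_0^\infty(1+\delta u)^{-b-1/2}u^{r-1/2}(1+u)^{-r-1/2}du$. Then $\Phi_{k,l}(x)=x^{-k/2}J(1-1/x)$ for $x>1$. If $r=0$, then also $\Phi_{l,l}(x)=x^{(l-1)/2}J(1-x)$ for $x<1$.
\item If $r\ge1$, then, with an absolute implied constant,
\[\Phi_{k,l}(x)\ll l^{1/4}k^{-1/2}|x(1-x)|^{-1/4}\min(1,x^{(1-k)/2}).\]
\item If $r\ge2$ and $b(1-x)\ge8.5$, then $|\Phi_{k,l}(x)|\le3.34+1.58\log r$.
\item Fix $l$, put $a_k=(k^2-(l-1)^2)/(4k)$, and define
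\[(\LL p)(k)=\frac{a_k\left(p(k+2)-p(k)\right)-a_{k-2}\left(p(k)-p(k-2)\right)}{k-1}.\]
Then $\LL\Phi_{k,l}(x)=(x-1)\Phi_{k,l}(x)$ for all even $k\ge6$.
\end{enumerate}
\end{lemma}

These three statements are proved in Sections~\ref{S3} and \ref{S4}.

\subsection{Proof of Theorem \ref{T1}}
Suppose that $\sum_{\g\in\G}c_\g L(\f\otimes\g,\frac12)=0$ on $\Pi_k(\OF)$, with $\max|c_\g|=c_{\g_0}=1$. By Proposition~\ref{moment}, for all integral $\m$,
\begin{equation}\label{rel}
\sum_\g c_\g\left(D_{\g,\m}(k)C_\g(\m)+E_{\g,\m}(k)\right)=0.
\end{equation}
Define $\delta>0$ by $1-4\delta=(1+\eps)^{-1}$, and put $X=|\G|^2Q^2\N(w)^2\N(k)^\delta$. The hypothesis gives
\[|\G|XQ^{1/2}\N(w)^{1/4}\N(k)^{-1/2}\le\N(k)^{-\delta}.\]
In particular $X\le\N(k)^{1/2}$. Fix a nonzero $V\ge0$ as in \eqref{RS}, multiply \eqref{rel} by $C_{\g_0}(\m)V(\N(\m)/X)$, and sum over $\m$.

By Lemma~\ref{main}(3) and \eqref{RS}, the diagonal term of $\g_0$ contributes at least $X\N(k)^{-o(1)}$. For $\g\ne\g_0$, note that $D_{\g,\m}(k)$ is a linear function of $\log(\N(\m)/X)$ with coefficients $O(\log\N(k))$. Applying \eqref{RS} to $V$ and $V\log$, we see that the other diagonal terms contribute at most
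\[|\G|X^{1/2}Q\N(w)\N(k)^{o(1)}=X\N(k)^{-\delta/2+o(1)}.\]
By Lemma~\ref{main}(4), the terms $E_{\g,\m}(k)$ contribute at most $X\N(k)^{-\delta+o(1)}$. This is a contradiction once $\N(k)$ is large in terms of $F$ and $\eps$. \qed

\subsection{Proof of Theorem \ref{T2}}
Constants in this subsection depend only on $F,\n,A$. Put $\lambda=\min_jl_j$. Only finitely many $l$ have $\lambda$ below a given bound, and Theorem~\ref{T1} covers them after enlarging $C$. So it suffices to find a constant $R$ such that the weights with $\max_j|k_j-l_j|\le2R$ work for all large $\lambda$. We choose $R$ in Step 4; the constants before that do not depend on it.

Suppose that a nontrivial combination $\sum c_\g L(\f\otimes\g,\frac12)$ vanishes in all these weights. Writing $\n_\g$ for the level of $\g$, put
\[\phi=\sum_\g c_\g\varrho_{\n_\g}\g\in S_l(\n).\]
Distinct primitive forms are linearly independent, so $\phi\ne0$.

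\emph{Step 1: choice of the twist.} Apply Lemma~\ref{locate} with $\sigma=\lambda/4$. Write $\a_0=(\nu y)$, where $y$ lies in a fixed finite set of finite id\`eles and $\nu\in F$ is totally positive with $\nu_j\asymp\N(\a_0)^{1/n}$. Then $1\ll\nu_j\ll\lambda$.

We claim that if $v$ is a function on $K/K_0(\n)$ with $\W(v;hy)=0$ for all totally positive $h\in F$, then $v=0$. By the Chinese remainder theorem, such an $h$ can be placed in any nonempty open subset of $\prod_{\p\mid\n}F_\p^\times$ while $(hy)$ is integral at all other primes. The local Whittaker factors at those other primes are then nonzero. So the Kirillov function of $v^\vee$ at the primes dividing $\n$ vanishes identically, and the claim follows from the injectivity of the Kirillov map.

By finite dimensionality, there is therefore a totally positive $h_0$, in a fixed finite set, such that $v=C_\phi(\nu y,\cdot)$ satisfies
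\begin{equation}\label{large}
|\W(v;h_0y)|\gg C_\phi^*(\a_0).
\end{equation}
Put $\mu=\nu+h_0$ and $m=\mu y$. By \eqref{equiv}, $\mn(u)$ acts on $v^\vee$ by $\psi(-\nu yu)$ for $u\in\widehat{\mathcal O}_F$. It also multiplies the nonzero number $W_{v^\vee}(\ma(h_0y))$ by $\psi(h_0yu)$. Hence $\psi(mu)=1$ for all such $u$, and $\m=(m)$ is integral.

\emph{Step 2: inserting a polynomial.} Write $\xi=1-h/\mu$. Put
\[\beta(h)=\W\bigl(C_\phi((\mu-h)y,\cdot);hy\bigr)\]
if $h\ne0$ and $\xi\gg0$, and $\beta(h)=0$ otherwise. This function is supported on the lattice $\Lambda=\n^{-1}(y)^{-1}$. For our weights $k$, relation \eqref{rel} reads
\[\sum_\g c_\g D_{\g,\m}(k)C_\g(\m)+\frac{2^n}{\sqrt{d_F}}\sum_{0\ne h\in\Lambda}\beta(h)\Phi_{k,l}(\xi)=0.\]
Let $\LL_j$ be the operator of Lemma~\ref{kernel}(4) in the variable $k_j$. These operators commute. The operator $-\mu_j\LL_j$ multiplies $\Phi_{k,l}(\xi)$ by $h_j$, and it annihilates $D_{\g,\m}(k)$ by Lemma~\ref{main}(1). Let $P$ be a polynomial of degree at most $R$ with $P(0)=0$, and let $\lambda\ge2R+4$. Applying $P(-\mu_1\LL_1,\dots,-\mu_n\LL_n)$ and evaluating at $k=l$ gives
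\begin{equation}\label{poly}
\sum_{0\ne h\in\Lambda}\beta(h)P(h)\Phi_{l,l}(\xi)=0.
\end{equation}

\emph{Step 3: the size of the terms.} Put $\mu^*=\max(1,\mu_1,\dots,\mu_n)$ and $t=\lambda/\mu^*$. Then $\mu_j\asymp\nu_j\asymp\mu^*$, and $t\ge t_1$ for a constant $t_1>0$. When $k_j=l_j$, the integral in Lemma~\ref{kernel}(1) satisfies
\[(1+l_j\delta)^{-1/2}\ll J(\delta)\ll(l_j\delta)^{-1/2}.\]
For the lower bound restrict to $u\le(1+l_j\delta)^{-1}$. For the upper bound use $(1+\delta u)^{b_j+1/2}\ge1+b_j\delta u$.

The term $h=h_0$ has $\xi=\xi_0:=\nu/\mu$, and $\xi_{0,j}^{-1}\le\exp(h_{0,j}/\nu_j)$. Hence
\[\Phi_{l,l}(\xi_0)\ge e^{-O(t)},\qquad\N(\xi_0)^\sigma\ge e^{-O(t)}.\]
For any $h$, the choice of $\a_0$ and \eqref{Wbound} give
\[\beta(h)\ll C_\phi^*(\a_0)\,\N(\xi/\xi_0)^\sigma|\N(h)|^{1/2}.\]
For $\lambda\ge10$, Lemma~\ref{kernel}(1) and the inequality $x(2-x)\le1$ give
\[x^\sigma\Phi_{l_j,l_j}(x)\ll(l_j|1-x|)^{-1/2}(1+|1-x|)^{-\lambda/5}.\]
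Moreover $|1-\xi_j|\ge|h_j|/\mu^*$, so $l_j|1-\xi_j|\ge t_1|h_j|$. Insert these bounds and \eqref{large} in \eqref{poly}. With $\|h\|=\max_j|h_j|$ and a constant $c>0$, we obtain
\begin{equation}\label{key}
|P(h_0)|\le e^{ct}\sum_{h\in\Lambda\setminus\{0,h_0\}}|P(h)|\left(1+\frac{t\|h\|}\lambda\right)^{-\lambda/5}.
\end{equation}

\emph{Step 4: two polynomials.} Choose $P_1$ with $P_1(h_0)=1$ that vanishes at every other $h\in\Lambda$ with $1+\|h\|\le e^{10c}$. Since $\lambda/t\ge1$, Bernoulli's inequality bounds the last factor in \eqref{key} by $(1+\|h\|)^{-t/5}$. Thus
\[1\le\sum_{0\ne h\in\Lambda}|P_1(h)|(1+\|h\|)^{-t/10}.\]
The right side tends to $0$ as $t\to\infty$. Hence $t\le t_2$ for a constant $t_2$.

Next, polynomials are dense in $\ell^1(\Lambda,e^{-t_1\|h\|/5})$. Indeed, suppose a bounded sequence $(z_h)$ annihilates them. Then the real-analytic function $\sum_hz_he^{-t_1\|h\|/5}e^{ih\cdot x}$ vanishes to infinite order at $x=0$, so all $z_h$ vanish. Approximate the indicator function of $h_0$, subtract the value at $0$, and rescale. This gives a polynomial $P_2$ with
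\[P_2(0)=0,\qquad P_2(h_0)=1,\qquad\sum_{h\ne h_0}|P_2(h)|e^{-t_1\|h\|/5}<\half e^{-ct_2}.\]
As $\lambda\to\infty$, the quantity $(1+t_1\|h\|/\lambda)^{-\lambda/5}$ decreases to $e^{-t_1\|h\|/5}$. By dominated convergence, \eqref{key} fails for $P_2$ when $\lambda$ is large, uniformly for $t_1\le t\le t_2$.

There are finitely many pairs $(y,h_0)$, and the polynomials depend on nothing else. Taking $R\ge3$ larger than all their degrees proves (1).

\emph{Step 5: unequal weights.} By (1), it remains to prove (2) when the weights differ. Interchanging the forms if necessary, there is $j$ such that the $j$-th weights of $\g$ and $\g'$ are $l_j$ and $l_j'<l_j$. Put $d=(l_j-1)^2-(l_j'-1)^2\ge2l_j$.

Take $\m=\OF$, $k_i=l_i+2$ for $i\ne j$, and $k_j\in\{l_j+2,l_j+4,l_j+6\}$. By \eqref{equal} and Lemma~\ref{main}(4), we have $D_{\g,\OF}(k)=D_{\g',\OF}(k)+o(1)$ as $\lambda\to\infty$. Taking differences by Lemma~\ref{main}(1), we get
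\[\frac{\varrho_{\n_\g}k_j}{k_j^2-(l_j-1)^2}=\frac{\varrho_{\n_{\g'}}k_j}{k_j^2-(l_j-1)^2+d}+o(1)\qquad(k_j=l_j+2,\ l_j+4).\]
The left side is $\asymp1$. It follows that both $d/(6l_j+3)$ and $d/(10l_j+15)$ equal $\varrho_{\n_{\g'}}/\varrho_{\n_\g}-1+o(1)$. Their difference is bounded away from $0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}
Suppose that $\sum_{\g\in\Pi_l(\OF)}c_\g L(\f\otimes\g,\frac12)=0$ on $\Pi_k(\OF)$, with $\phi=\sum c_\g\g\ne0$. The number $D(\m)=D_{\g,\m}(k)$ is the same for all these $\g$. Let $\m$ maximize $|C_\phi(\m)|\N(\m)^{-\sigma}$. Dividing \eqref{rel} by $C_\phi(\m)$ gives
\begin{equation}\label{dom}
|D(\m)|\le\Sigma(\m):=\frac{2^n}{\sqrt{d_F}}\sum_{\xi\gg0,\ \xi\ne1}\tau((1-\xi)\m)\,\N(\xi)^\sigma|\Phi_{k,l}(\xi)|.
\end{equation}
We contradict this by a suitable choice of $\sigma$.

\emph{Case (1).} Take $\sigma=\frac14\min_jk_j$. If $C$ is large, then $\sigma\ge5$. With $z=k_j|1-x|$, Lemma~\ref{kernel}(2) and Bernoulli's inequality give
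\[x^\sigma\Phi_{k_j,l_j}(x)\ll z^{-1/4}(1+|1-x|)^{1/4-\sigma}\ll_Az^{-1/4}(1+z)^{-4}\ll z^{-3}\min(z,z^{-1}).\]
Applying \eqref{units} to the variable $1-\xi$, we find for every integral $\m$ that
\begin{equation}\label{Sigma}
\Sigma(\m)\ll_A\left(\N(\m)/\N(k)\right)^3.
\end{equation}
The maximizing ideal has $\N(\m)\ll_A\N(k)$ by Lemma~\ref{locate}. So $\Sigma(\m)\ll_A1$, whereas $D(\m)\ge\gamma_{-1}^{\OF}\log\N(r)-O_A(1)$. This contradicts \eqref{dom} for large $C$.

Now let $l'\le l$ with $l'\ne l$. Lemma~\ref{main}(2) gives $D_{\g',\OF}(k)-D_{\g,\OF}(k)\gg\N(k)^{-2}$. Since $\tau(\a)\le\N(\a)^\sigma$, estimate \eqref{Sigma} shows that $E_{\g,\OF}(k)$ and $E_{\g',\OF}(k)$ are $O_A(\N(k)^{-3})$. So \eqref{equal} is impossible for large $C$.

\emph{Case (2).} We identify integral ideals with positive integers and write $m$ for $\m$. We may assume $l\ge12$. Then $r\ge2$ and $b\ge l+1\ge13$. Take $\sigma=b/2$. We first show that we may assume
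\begin{equation}\label{85}
m\le(l+1)/8.5\le b/8.5.
\end{equation}
If $l<24$, then $\phi$ is a multiple of an eigenform, and we may take $m=1$.

Let $l\ge24$, and let $m'$ be the least integer exceeding $(l+1)/8.5$. Then $m'\le l/6$. Suppose $m\ge m'$. Since $\sigma-\frac12\ge l/2$, inequality \eqref{peak} gives, for some $y\ge\sqrt3/2$,
\[1\le\sum_{1\le h<m'}(1-h/m')^{l/2}+\sum_{h\ge0}H\left(4\pi(m'+h)y/l\right)^{l/2}.\]
The first sum is at most $\sum_{h\ge1}e^{-3h}<0.06$. As $2\pi\sqrt3>10.88$, the argument of $H$ is at least $1.28(1+1/l)+10.88h/l$. By concavity, $\log H(u)\le-0.033-\frac7{32}(u-1.28)$. So the second sum is at most
\[\sum_{h\ge0}e^{-0.0165l-0.14-1.19h}<0.85.\]
This contradiction proves \eqref{85}.

Since $\frac{\Gamma'}\Gamma(x+\frac12)>\log x$ for $x>0$, we now have, with Euler's constant $\gamma$,
\begin{equation}\label{Dlow}
D(m)>\log r+\log8.5+2\gamma-\log(4\pi^2)>\log r-0.382.
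\end{equation}
In $\Sigma(m)$, the terms $\xi=1-h/m$ with $h\ge1$ have $b(1-\xi)\ge8.5h$ and $\xi^\sigma\le e^{-4.25h}$. By Lemma~\ref{kernel}(3), they contribute at most
\[2(3.34+1.58\log r)\sum_{h\ge1}he^{-4.25h}<0.1+0.05\log r.\]
For the terms $\xi=1+h/m$ we have $\xi^{\sigma-k/2}=\xi^{-(r+1)/2}\le\xi^{-3/2}$. Also
\begin{equation}\label{J52}
J(\delta)\le\int_0^\infty\frac{u^{3/2}\,du}{(1+\delta u)^{b+1/2}}=\frac{\Gamma(\frac52)\Gamma(b-2)}{\delta^{5/2}\Gamma(b+\frac12)}\le\frac{1.33}{(\delta(b-2))^{5/2}}.
\end{equation}
With $\delta=h/(m\xi)$, these terms contribute at most
\[2.66\left(\frac m{b-2}\right)^{5/2}\sum_{h\ge1}\frac{\tau(h)}{h^{5/2}}\left(1+\frac hm\right)\le2.66\left(\frac m{b-2}\right)^{5/2}\left(1.8+\frac{6.83}m\right)<0.1.\]
In the last step we used $b-2\ge11$ if $m=1$, and $(b-2)/m\ge7.5$ if $m\ge2$. Thus $\Sigma(m)<0.2+0.05\log r$. Since $0.95\log2>0.582$, this and \eqref{Dlow} contradict \eqref{dom}.

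Finally, let $12\le l'<l$, so that $k\ge20$. Lemma~\ref{main}(2) gives $D_{\g',1}(k)-D_{\g,1}(k)\ge48/k^2$. By \eqref{J52}, we have $J(\delta)\le1$ for $\delta\ge\frac12$, for either weight. Hence $|E_{\g,1}(k)|$ and $|E_{\g',1}(k)|$ are at most $2\sum_{\xi\ge2}\xi^{2-k/2}\le2^{4-k/2}$. As $2^{5-k/2}<48/k^2$ for $k\ge20$, equality \eqref{equal} is impossible. \qed

\section{Contribution of $M_{\g,\m}(k)$}\label{S3}

In this section we prove Proposition~\ref{moment} and parts (1)--(3) of Lemma~\ref{main}.

Let $t_\n=\ma(\nu^{-1})$, where $\nu$ is a finite id\`ele generating $\n$. Let $\p^a$ exactly divide $\n$, and put $q=\N(\p)$. If $\kappa\in K$ has lower left entry $c$, the factor of $\eta_s(\kappa t_\n)$ at $\p$ is
\[q^{-as+2s\min({\rm ord}_\p c,\,a)}.\]
This equals $q^{as}(1-q^{-2s}){\bf1}_{{\rm ord}_\p c\ge a}$ plus a function that is right invariant under $K_0(\p^{a-1})$. Since $\g$ is new, its average over $K_0(\n\p^{-1})$ vanishes. Hence, for all $x\in G(\A)$,
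\begin{equation}\label{new}
[K:K_0(\n)]\int_K\g(x\kappa)\eta_s(\kappa t_\n)\,d\kappa=\N(\n)^s\prod_{\p\mid\n}(1-\N(\p)^{-2s})\,\g(x).
\end{equation}

Let $v=C_\g(y',\cdot)$ for a finite id\`ele $y'$. Taking Whittaker coefficients in \eqref{new} at $s=\frac12$ gives
\[[K:K_0(\n)]\int_Kv(\kappa)\eta_{1/2}(\kappa'\kappa t_\n)\,d\kappa=\N(\n)^{1/2}\varrho_\n v^\vee(\kappa')\qquad(\kappa'\in K).\]
This is an identity between vectors of $I$. In the Whittaker model it reads
\begin{equation}\label{Wint}
[K:K_0(\n)]\int_Kv(\kappa)\tau(y,\kappa)\,d\kappa=\N(\n)^{1/2}\varrho_\n\W(v;y),
\end{equation}
where $\tau(y,\kappa)=|y|^{-1/2}W_1(\ma(y)\kappa t_\n)$.

Now consider
\[P_s(x)=[K:K_0(\n)]\int_K\g(x\kappa)\,\mathcal E(x\kappa t_\n,s)\,d\kappa.\]
It is a rapidly decreasing automorphic function of level one and weight $k$. Unfolding for large $\Re(s)$ and using \eqref{new}, we get $\langle P_s,\f\rangle=Y(s)L(\f\otimes\g,s)$ for $\f\in\Pi_k(\OF)$, where
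\[Y(s)=\pi^{n/2}\left(\frac{d_F^2\N(\n)}{(2\pi)^{2n}}\right)^s\frac{\Gamma(|r|+s)\Gamma(b+s)}{\Gamma(|r|+\frac12)}.\]
By continuation this holds at $s=\frac12$, where $Y(\frac12)=d_F\N(\n)^{1/2}(4\pi)^{-n/2}\Gamma(b+\frac12)$.

Let $U$ be the Poincar\'e series obtained by summing
\[\mn(u)\ma(y)\kappa\,\rot(\theta)\longmapsto\psi(u){\bf1}_{(y)=\m}|y|^{1/2}e_k(4\pi y_\infty)e^{ik\cdot\theta}\]
over $\mn(F)\backslash G(F)$. Since all $k_j\ge4$, it converges absolutely and lies in $S_k(\OF)$. For a bounded continuous automorphic function $P$ of level one and weight $k$, unfolding gives
\begin{equation}\label{unfold}
\langle P,U\rangle=\int_{y_\infty\gg0}W_P(\ma(y))|y|^{-1/2}e_k(4\pi y_\infty)\,d^\times y_\infty,\qquad y=y_\infty m.
\end{equation}
In particular $\langle\f,U\rangle=\Gamma(k-1)C_\f(\m)$. Expanding $U$ in the orthogonal basis $\Pi_k(\OF)$, we obtain
\begin{equation}\label{spec}
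\langle P_{1/2},U\rangle=Y(\half)\sum_\f L\left(\f\otimes\g,\half\right)C_\f(\m)\omega_\f.
\end{equation}

We compute the left side by \eqref{unfold}. The Whittaker function of the product of $\g$ and $\mathcal E$ is the sum over $\xi$ of the $\xi$-th Fourier coefficient of $\g$ times the $(1-\xi)$-th coefficient of $\mathcal E$.

The term $\xi=1$ involves the constant term of $\mathcal E$. By \eqref{new}, it contributes
\[C_\g(\m)\lim_{s\to1/2}\left(\frac{\zeta_F^\n(2s)Y(s)}{\N(\m)^s}+\frac{\zeta_F^\n(2-2s)Y(1-s)}{\N(\m)^{1-s}}\right)=\frac{Y(\frac12)}{\N(\m)^{1/2}}M_{\g,\m}(k).\]
Here we used $\frac{\Gamma'}\Gamma(\frac12+|r_j|)=\frac{\Gamma'}\Gamma(\frac12+r_j)$, which follows from the reflection formula.

For $\xi\gg0$ with $\xi\ne1$, use \eqref{Eis} and \eqref{Wint}, and substitute $t=4\pi y_\infty$. The contribution is
\[2^n\N(\n)^{1/2}\varrho_\n\W\bigl(C_\g(\xi m,\cdot);(1-\xi)m\bigr)\left(\frac{d_F}{(4\pi)^n\N(\m)}\right)^{1/2}\Gamma(b+\half)\,\Phi_{k,l}(\xi).\]
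These terms add up to $Y(\frac12)\N(\m)^{-1/2}E_{\g,\m}(k)$.

To justify the interchange of sum and integral, note that $w_r(t)\ll_r|t|^{-1/4}$. As $k\ge4$, the expression \eqref{Phi} with $|w_r|$ in place of $w_r$ is therefore $O_{k,l}(|x(1-x)|^{-1/4}(1+x)^{-1})$. Absolute convergence now follows from \eqref{abs} below, which does not depend on the proposition. Comparison with \eqref{spec} proves Proposition~\ref{moment}.

Parts (1) and (2) of Lemma~\ref{main} follow from $\frac{\Gamma'}\Gamma(x+1)=\frac{\Gamma'}\Gamma(x)+\frac1x$. Part (3) follows from Stirling's formula, together with
\[\gamma_{-1}^\n=\varrho_\n\gamma_{-1}^{\OF},\qquad\frac{\gamma_0^\n}{\gamma_{-1}^\n}=\frac{\gamma_0^{\OF}}{\gamma_{-1}^{\OF}}+\sum_{\p\mid\n}\frac{\log\N(\p)}{\N(\p)-1}.\]

\section{Contribution of $E_{\g,\m}(k)$}\label{S4}

We first prove Lemma~\ref{kernel}, in which $k$ and $l$ are scalars, and then Lemma~\ref{main}(4).

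\subsection{The Kernel for $x>1$}
For $r\ge0$ and $t>0$, wrap the contour in \eqref{Eis} around $[i,i\infty)$. This gives
\[w_r(-t)=e^{-t/2}\int_0^\infty e^{-tu}u^{r-1/2}(1+u)^{-r-1/2}\,du.\]
Inserting this in \eqref{Phi}, and using that $w_0$ is even, proves Lemma~\ref{kernel}(1). If $r\ge1$, Bernoulli's inequality gives
\[J(\delta)\le\int_0^\infty\frac{du}{(1+b\delta u)(u+r)}=\frac{\log(rb\delta)}{rb\delta-1}\ll(rb\delta)^{-1/4}.\]
Since $rb\gg k^2/l$, this proves Lemma~\ref{kernel}(2) for $x>1$.

\subsection{The Recurrence}
Let $r$ be arbitrary. Insert the integral for $w_r$ in \eqref{Phi} and integrate over $t$ first. This is allowed because the truncations of that integral are $O_r(1+|t|^{-1})$, and $b\ge2$. The substitution $z=e^{i\theta}=(v-i)/(v+i)$ turns $\frac12(1+x+i(1-x)v)$ into $(x-z)/(1-z)$. Hence, with the principal branch,
\begin{equation}\label{circle}
\Phi_{k,l}(x)=\frac{x^{(l-1)/2}}2\int_0^{2\pi}z^r\left(\frac{1-z}{x-z}\right)^{b+1/2}\frac{d\theta}{|1-z|}=:\int F_k(z)\,dz.
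\end{equation}
Along the path, $F_k$ is a constant multiple of a branch of $z^{r-1/2}(1-z)^{b-1/2}(x-z)^{-b-1/2}$. Also $(x-z)F_k=z(1-z)F_{k-2}$. Using $r+b=k-1$, we compute
\begin{align*}
\left(z(1-z)F_k\right)'&=k(1-z)F_k+(b+\half)(F_{k+2}-F_k),\\
\left((1-z)(x-z)F_k\right)'&=(r-\half)(1-z)F_{k-2}-(r+\half)(1-z)F_k-(k-1)(x-1)F_k.
\end{align*}
Both left sides integrate to zero, since the boundary terms at $z=1$ vanish. The first identity gives
\[(r+\half)\int(1-z)F_k\,dz=-a_k(\Phi_{k+2,l}-\Phi_{k,l}).\]
Substituting this, for $k$ and for $k-2$, in the second identity proves Lemma~\ref{kernel}(4).

\subsection{The Kernel for $x<1$}
Let $r\ge1$ and $\rho=\sqrt x$. The integrand in \eqref{circle} equals
\[(-1)^bz^{1-l}(1-z)^{b-1/2}(1-x/z)^{-b-1/2}.\]
This is holomorphic for $x<|z|<1$ and continuous up to $|z|=1$. Moving the path to $|z|=\rho$ gives
\[\Phi_{k,l}(x)=(-1)^b\int_0^\pi\cos\Theta\,\frac{d\theta}\Delta,\qquad\Delta=|1-\rho e^{i\theta}|,\quad\Theta=2b\arg(1-\rho e^{i\theta})-(l-1)\theta.\]
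The function $\Delta$ is increasing, and so is
\[\Delta\Theta'=r\Delta-b(1-x)/\Delta.\]
By the second mean value theorem,
\begin{equation}\label{vdc}
\text{an interval on which $|\Delta\Theta'|\ge L$ contributes at most $2/L$ in absolute value.}
\end{equation}

Under the hypotheses of Lemma~\ref{kernel}(3), we have $|\Delta\Theta'|\ge7.5\sqrt r$ where $\Delta\le r^{-1/2}$. That range contributes less than $0.19$. Since $\Delta\ge\sin(\theta/2)\ge\theta/\pi$, the rest contributes at most
\[\int_0^\pi\frac{d\theta}{\max(r^{-1/2},\theta/\pi)}=\pi+\frac\pi2\log r.\]
This proves Lemma~\ref{kernel}(3).

For Lemma~\ref{kernel}(2), put $X=(rbx(1-x))^{1/2}$. As $b\asymp k\asymp\max(r,l)$, the required bound is equivalent to
\begin{equation}\label{goal}
\Phi_{k,l}(x)\ll\min(r,l)^{1/4}X^{-1/2}.
\end{equation}
Write $\Delta=(1-\rho)e^u$. Then $0\le u\le T$, where $T=\log\frac{1+\rho}{1-\rho}\ge2\rho$. With $u_0=\frac12T+\frac12\log(b/r)\ge\frac12T$, we have
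\[\Delta\Theta'=\frac{2X}\rho\sinh(u-u_0),\qquad\frac{d\theta}\Delta=\frac{2\,du}{(1+\rho)\sqrt{(1-e^{-2u})(1-e^{-2(T-u)})}}.\]
Let $\delta>0$. Apply \eqref{vdc} where $|u-u_0|\ge\rho\delta$, and estimate trivially elsewhere. One of $u$ and $T-u$ is always at least $\rho$, so
\[\Phi_{k,l}(x)\ll(X\delta)^{-1}+\delta^{1/2}+\delta.\]
If $u_0\le\frac34T$, the term $\delta^{1/2}$ can be omitted. Indeed, for $\delta\le\frac14$ the trivially estimated range lies in $[\frac38T,\frac78T]$, where the density is $O(1/\rho)$. So if $X\le1$ or $u_0\le\frac34T$, the choice $\delta=X^{-1/2}$ proves \eqref{goal}.

Otherwise $\rho<\log(b/r)<l/r$, and $\delta=X^{-2/3}$ gives $\Phi_{k,l}(x)\ll X^{-1/3}$. This implies \eqref{goal} whenever $X\ll\min(r,l)$. There are three cases.
\begin{itemize}
\item If $r\ge l$, then $X\le(l/r)\sqrt{rb}\ll l$.
\item If $r<l$ and $b(1-\rho)\le4r$, then $X^2\le8r^2$.
\item If $r<l$ and $b(1-\rho)>4r$, then $|\Delta\Theta'|\ge b(1-\rho)/2$ everywhere. Since $X\le b(1-\rho)$ and $X>1$, statement \eqref{vdc} gives $\Phi_{k,l}(x)\ll X^{-1}\le X^{-1/2}$.
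\end{itemize}
This proves \eqref{goal} and completes the proof of Lemma~\ref{kernel}.

\subsection{Summation over $\xi$}
We return to weight vectors. For $\a=(y)$, let $\alpha_1(\a)$ and $\alpha_2(\a)$ be the norms in $L^2(K)$ of $C_\g(y,\cdot)$ and $\tau(y,\cdot)$. Both come from $K_0(\n)$-invariant vectors, so both vanish unless $\a\subset\n^{-1}$. We claim that
\begin{equation}\label{alpha}
\sum_\a\alpha_i(\a)^2\N(\a)^{-1-\eps}\ll\N(\n)^{2\eps}\qquad(i=1,2).
\end{equation}
The sum is an Euler product. The primes not dividing $\n$ contribute at most $\zeta_F(1+\eps)^4$.

Let $\p^a$ exactly divide $\n$, with $q=\N(\p)$, and let $W$ be the normalized local Whittaker function. The Euler factor at $\p$ is at most
\[q^{a\eps}\int_{K_\p}\int_{F_\p^\times}|W(\ma(y)\kappa t)|^2\,d^\times y\,d\kappa,\]
where $t=1$ for $i=1$ and $t=t_\n$ for $i=2$. The inner integral is the square of the invariant norm on the Whittaker model of a unitary representation, so it does not depend on $\kappa t$. It is therefore at most $\sum_{j\ge0}(j+1)^2q^{-j}\le12$. This proves \eqref{alpha}.

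By \eqref{Wint} and the Cauchy--Schwarz inequality,
\[\varrho_\n\W\bigl(C_\g(\xi m,\cdot);(1-\xi)m\bigr)\ll\N(\n)^{1/2+\eps}\alpha_1(\xi\m)\,\alpha_2((1-\xi)\m).\]
Put $\Omega(x)=\prod_j|x_j|^{-1/2}(1+|x_j|)^{-1}$. For $\eps\le\frac14$ we have $\Omega(x)\le|\N(x)|^{-1-\eps}\langle x\rangle^{1/4}$. So \eqref{units} and \eqref{alpha} give
\[\sum_{\xi\in F^\times}\alpha_i(\xi\m)^2\Omega(\xi)\ll\N(\m)^{1+\eps}\N(\n)^{2\eps}.\]
For $\xi\gg0$, the product $\prod_j|\xi_j(1-\xi_j)|^{-1/4}(1+\xi_j)^{-1}$ is $O(\Omega(\xi)^{1/2}\Omega(1-\xi)^{1/2})$. A second application of Cauchy--Schwarz yields, after renaming $\eps$,
\begin{equation}\label{abs}
\sum_{\xi\gg0,\ \xi\ne1}\frac{\varrho_\n\left|\W\bigl(C_\g(\xi m,\cdot);(1-\xi)m\bigr)\right|}{\prod_j|\xi_j(1-\xi_j)|^{1/4}(1+\xi_j)}\ll\N(\m)^{1+\eps}\N(\n)^{1/2+\eps}.
\end{equation}
Together with Lemma~\ref{kernel}(2), this proves Lemma~\ref{main}(4). \qed

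\begin{thebibliography}{99}
\bibitem{Bl} D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative Geometry and Number Theory, Aspects Math. E37, Vieweg, 2006.
\bibitem{BH} V.~Blomer and G.~Harcos, \emph{Twisted $L$-functions over number fields and Hilbert's eleventh problem}, Geom. Funct. Anal. 20 (2010), 1--52.
\bibitem{Bu} D.~Bump, \emph{Automorphic Forms and Representations}, Cambridge University Press, 1997.
\bibitem{GHS} S.~Ganguly, J.~Hoffstein, and J.~Sengupta, \emph{Determining modular forms on $SL_2(\Z)$ by central values of convolution $L$-functions}, Math. Ann. 345 (2009), 843--857.
\bibitem{GoZ} D.~Goldfeld and S.~Zhang, \emph{The holomorphic kernel of the Rankin-Selberg convolution}, Asian J. Math. 3 (1999).
\bibitem{GrZ} B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.
\bibitem{HT} A.~Hamieh and N.~Tanabe, \emph{Determining Hilbert modular forms by central values of Rankin-Selberg convolutions: the weight aspect}, arXiv:1609.07211.
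\bibitem{HLN} J.~Hoffstein, M.~Lee, and M.~Nastasescu, \emph{First moments of Rankin-Selberg convolution of automorphic forms on $GL(2)$}, arXiv:2008.12035.
\bibitem{HL} J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. 140 (1994), 161--181.
\bibitem{Luo} W.~Luo, \emph{Special $L$-values of Rankin-Selberg convolutions}, Math. Ann. 314 (1999).
\bibitem{LR} W.~Luo and D.~Ramakrishnan, \emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. 130 (1997).
\bibitem{MS} R.~Munshi and J.~Sengupta, \emph{On effective determination of Maass forms from central values of Rankin-Selberg $L$-function}, arXiv:1203.6327.
\bibitem{Ne} P.~Nelson, \emph{Stable averages of central values of Rankin-Selberg $L$-functions: some new variants}, arXiv:1202.6313.
\bibitem{Zh} Y.~Zhang, \emph{Determining modular forms of general level by central values of convolution $L$-functions}, Acta Arith. 150 (2011).
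\end{thebibliography}
\end{document}
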